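\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}

\begin{document}

\title[No blowup at zeros of the potential]{No blowup at zeros of the potential:\\ a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K58; Secondary 35B44, 35B50}
\keywords{Blowup, potential, maximum principle, Keller--Osserman estimate}

\begin{abstract}
Guo and Souplet showed that nonnegative, time nondecreasing solutions of $u_t=\Delta u+V(x)f(u)$, with $f$ convex and $f(u)\sim u^p$, do not blow up on interior components of the zero set of $V$, provided that $p$ is Sobolev subcritical or the problem is radial. Their proof rests on two parabolic Liouville theorems. We give a short proof by the maximum principle, which works for every $p>1$ without symmetry. The main step is a local lower bound $u_t\ge\eta f(u)$ that needs no boundary conditions.
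\end{abstract}

\maketitle

\section{Introduction}

This note concerns the location of blowup points for the equation
\begin{equation}\label{eq}
u_t=\Delta u+V(x)f(u),\qquad 0<t<T,\ x\in\Omega,
\end{equation}
where $T<\infty$ and the potential $V\ge0$ may vanish. There is no reaction at a zero of $V$, and yet some solutions blow up at such a point \cite{FT00,GSh11}. Guo and Souplet \cite[Theorem~1.1]{GS16} excluded this, under the conditions recalled below, for solutions that are nondecreasing in time. Our purpose is to prove their theorem by elementary means.

We work throughout under the following assumptions:
\begin{align}
&\text{$\Omega\subset\R^n$ is a bounded domain,}\label{hOmega}\\
&\text{$f\in C^2([0,\infty))$ is nonnegative and convex,}\label{hf}\\
&\text{$f(s)\sim s^p$ as $s\to\infty$, where $p>1$,}\label{hp}\\
&\text{$V$ is nonnegative and H\"older continuous on $\overline\Omega$.}\label{hV}
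\end{align}
Solutions are classical, that is, of class $C^{1,2}((0,T)\times\Omega)$, and no boundary condition is imposed. We write $\mathcal V_0=\{x\in\overline\Omega:V(x)=0\}$, and we call $x_0$ a blowup point when $\limsup_{t\to T,\,x\to x_0}u(t,x)=\infty$.

\begin{thm}\label{th1}
Assume \eqref{hOmega}--\eqref{hV} and let $u\ge0$ be a solution of \eqref{eq} with $u_t\ge0$. If $x_0\in\Omega\cap\mathcal V_0$ and
\begin{equation}\label{geom}
\text{the connected component of $x_0$ in $\mathcal V_0$ is disjoint from $\partial\Omega$,}
\end{equation}
then $x_0$ is not a blowup point of $u$.
\end{thm}

In \cite{GS16} it is assumed in addition that $p<p_S:=(n+2)/(n-2)_+$, or else that $\Omega$ is a ball and $u,V$ are radial. Theorem~\ref{th1} contains both cases. We are not aware of an earlier proof other than that of \cite{GS16}, and the nonradial case with $p\ge p_S$ appears to be new.

We deduce Theorem~\ref{th1} from the following local form of an inequality of Friedman and McLeod \cite{FM85}. The potential may vanish inside $D$.

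\begin{thm}\label{th2}
Assume \eqref{hOmega}--\eqref{hV} and let $u\ge0$ be a solution of \eqref{eq} with $u_t\ge0$ and $u_t\not\equiv0$. Let $D\subset\subset\Omega$ be an open set with $V>0$ on $\partial D$. Then there are $t_1\in(0,T)$ and $\eta>0$ such that
\begin{equation}\label{main}
u_t\ge\eta f(u)\quad\text{in }[t_1,T)\times D.
\end{equation}
\end{thm}

\begin{rem}
(a) Integrating \eqref{main} in time gives the type~I estimate $u\le C(T-t)^{-1/(p-1)}$ in $[t_1,T)\times D$, for every $p>1$. We shall not need it.

(b) Inequality \eqref{main} is also an intermediate step in \cite{GS16}, where it is reached as follows. A Liouville theorem from \cite{PQS07} gives a type~I estimate in the region $V>0$. The Liouville theorem of Merle and Zaag \cite{MZ98}, a sharp nondegeneracy property and two rescaling arguments then give $|\Delta u|\le\eps u^p+C_\eps$ locally in that region \cite[Theorem~1.2]{GS16}. This supplies the boundary values on $\partial D$ for the maximum principle. The restriction on $p$ comes from the Liouville theorems. We use none of these results. The bound on $|\Delta u|$, which also applies to nonmonotone solutions and has its own interest, is not reproved here.
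\end{rem}

\begin{rem}
We recall some related work.

(a) For $f(u)=u^p$ and $V=|x|^\sigma$, there are radial solutions that blow up at the origin in certain supercritical ranges of $p$ \cite{FT00,GSh11}. So Theorem~\ref{th1} fails without the hypothesis $u_t\ge0$. For a range of smaller $p$, radial solutions of the Dirichlet problem in a ball do not blow up at the origin \cite{GLS10}.

(b) For time nondecreasing solutions of the Dirichlet problem, blowup at zeros of $V$ was excluded in \cite{GSh11} for $f(u)=u^p$. The cases $f(u)=(1+u)^p$ and $f(u)=e^u$ were treated in \cite{GLS13}, assuming that the blowup set is compact in $\Omega$.

(c) If $f$ grows only like $u(\log u)^b$ with $1<b<2$, blowup can occur in the whole domain, zeros of $V$ included. See \cite[Section~5]{GS16} and \cite{LBS26}.
\end{rem}

Here is the idea of the proof. To avoid estimating $u$ on $\partial D$, we apply the maximum principle to
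$$J=u_t-\eps a\,g(u),$$
where $a$ is a cutoff and $g$ is a perturbation of $f$. Functions of this form, and the computation \eqref{touch} below, come from the work of Guo and Souplet on the MEMS equation \cite{GS15} (see also \cite{ES17}), where $g=f+1$. The perturbation produces a favorable term $V(f'g-fg')$, which has to absorb the errors caused by the cutoff. It is remarked in \cite{GS16} that the construction does not seem to carry over to blowup. Indeed, with $g=f+1$ the gain has order $u^{p-1}$, while the errors have order at least $u^p$. We take instead
$$g(s)=f(s)+s^q,\qquad (p+1)/2<q<p.$$
The gain now has order $u^{p+q-1}$, and the errors have at most the smaller order $u^{2p-q}$. It is enough to compare them at a first zero of $J$. There $a\,g(u)=u_t/\eps$ is large, and this makes up for the degeneracy of the cutoff.

Once \eqref{main} is known, the equation gives $\Delta u\ge\frac\eta2f(u)$ near a zero of $V$. The elliptic estimate of Keller and Osserman \cite{K57,O57}, applied at each fixed time, finishes the proof. It takes the place of the parabolic supersolution used in \cite{GSh11,GS16}.

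Section~\ref{s2} records a standard lower bound for $u_t$. Theorems~\ref{th2} and~\ref{th1} are proved in Sections~\ref{s3} and~\ref{s4}. Section~\ref{s5} is a complement, not used in those proofs, showing that \eqref{geom} can be dropped under Dirichlet conditions.

\section{A positivity result}\label{s2}

The function $w=u_t$ is a classical solution of
\begin{equation}\label{lin}
w_t-\Delta w=V(x)f'(u)w\quad\text{in }(0,T)\times\Omega.
\end{equation}
This follows from interior Schauder estimates for the time difference quotients of $u$, since $V$ is H\"older continuous and $f\in C^2$.

\begin{lem}\label{pos}
Let $u$ be as in Theorem~\ref{th2}. There is $t_1\in(0,T)$ such that $\inf_{[t_1,T)\times K}u_t>0$ for every compact set $K\subset\Omega$.
\end{lem}

\begin{proof}
By convexity, $Vf'(u)\ge-\mu$ with $\mu=|f'(0)|\max V$. Hence $w=u_t\ge0$ satisfies $w_t-\Delta w+\mu w\ge0$. As $w\not\equiv0$, the strong maximum principle gives $t_0\in(0,T)$ such that $w>0$ in $(t_0,T)\times\Omega$. Fix $t_1\in(t_0,T)$. Given a ball $B\subset\subset\Omega$, let $(\lambda,\psi)$ be the first Dirichlet eigenpair of $-\Delta$ in $B$, with $0<\psi\le1$. By comparison,
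$$w(t,x)\ge\Bigl(\min_{\overline B}w(t_1,\cdot)\Bigr)e^{-(\lambda+\mu)t}\psi(x)\quad\text{in }[t_1,T)\times B.$$
The lemma follows by compactness, since $T<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{th2}}\label{s3}

{\bf Step 1.} {\it The function $g$.} Put
$$\delta=\frac{p-1}{4},\qquad q=p-\delta=1+3\delta,\qquad g(s)=f(s)+s^q.$$
For $0<h<1$ and $s>0$, convexity gives
$$\frac{f(s)-f((1-h)s)}{hs^p}\le\frac{f'(s)}{s^{p-1}}\le\frac{f((1+h)s)-f(s)}{hs^p}.$$
Letting $s\to\infty$ and then $h\to0$, we find $f'(s)\sim ps^{p-1}$. Therefore, as $s\to\infty$,
$$g\sim s^p,\qquad g'\sim ps^{p-1},\qquad f'g-fg'=s^qf'-qs^{q-1}f\sim\delta s^{p+3\delta}.$$
Moreover $g''\ge q(q-1)s^{q-2}>0$ for $s>0$. Since $2p-q=p+\delta$, there are $s_0\ge1$ and $C_1>0$ such that
\begin{equation}\label{g}
0<g\le2s^p,\qquad f'g-fg'\ge\frac\delta2s^{p+3\delta},\qquad g+\frac{(g')^2}{g''}\le C_1s^{p+\delta}
\qquad\text{for }s\ge s_0.
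\end{equation}

\smallskip
{\bf Step 2.} {\it The cutoff.} The open set $D\cup(\Omega\setminus\mathcal V_0)$ contains $\overline D$. Choose a smooth function $\phi$, with compact support $K$ in this open set, such that $0\le\phi\le1$ and $\phi=1$ on $D$. Put
$$a(t,x)=e^{-t}\phi^k(x),\qquad k=p/\delta.$$
The derivatives of $\phi$ vanish in $D$, and $V$ has a positive minimum on the compact set $K\setminus D$. So there is $C_2>0$ such that
\begin{equation}\label{a}
\frac{|\nabla a|^2}{a^2}+\frac{|\Delta a|}{a}
\le\frac{2k^2|\nabla\phi|^2+k|\Delta\phi|}{\phi^2}
\le C_2\frac{V}{\phi^2}\qquad\text{wherever }\phi>0.
\end{equation}

\smallskip
{\bf Step 3.} {\it The maximum principle.} By Lemma~\ref{pos}, $u_t\ge\gamma$ in $[t_1,T)\times K$ for some $\gamma>0$. Increasing $s_0$, we may suppose that $u(t_1,\cdot)\le s_0$ on $K$. Set $C_3=2C_1C_2/\delta$ and fix $\eps>0$ so small that
\begin{equation}\label{eps}
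\eps\max_{[0,s_0]}g<\gamma,\qquad 2\eps C_3^{k/2}<\gamma.
\end{equation}
We claim that
$$J:=u_t-\eps a\,g(u)>0\quad\text{in }[t_1,T)\times K.$$
This implies \eqref{main} with $\eta=\eps e^{-T}$.

By \eqref{eps}, $J>0$ at all points of $[t_1,T)\times K$ where $u\le s_0$ or $\phi=0$. In particular $J(t_1,\cdot)>0$ on $K$. If the claim is false, there is a first time $t_*\in(t_1,T)$ at which $J$ vanishes at some $x_*\in K$. At $(t_*,x_*)$ we have $u>s_0$ and $\phi>0$. Thus $x_*$ is an interior minimum point of $J(t_*,\cdot)$, and
$$u_t=\eps a\,g(u),\qquad J_t\le0,\qquad\Delta J\ge0\qquad\text{at }(t_*,x_*).$$
From now on everything is evaluated at this point. By \eqref{eq}, \eqref{lin} and $a_t=-a$,
$$J_t-\Delta J=Vf'u_t+\eps\bigl(ag-aVfg'+ag''|\nabla u|^2+2g'\nabla a\cdot\nabla u+g\Delta a\bigr).$$
Substitute $u_t=\eps ag$ and divide by $\eps a$. Completing the square in $\nabla u$, and then using \eqref{g} and \eqref{a}, we obtain
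\begin{equation}\label{touch}
\begin{aligned}
0&\ge g+V(f'g-fg')+g''|\nabla u|^2+2g'\frac{\nabla a}{a}\cdot\nabla u+g\frac{\Delta a}{a}\\
&\ge g+V(f'g-fg')-\frac{(g')^2}{g''}\frac{|\nabla a|^2}{a^2}-g\frac{|\Delta a|}{a}\\
&\ge g+\frac\delta2\,Vu^{p+\delta}\bigl(u^{2\delta}-C_3\phi^{-2}\bigr).
\end{aligned}
\end{equation}
Since $g>0$ and $V\ge0$, this forces $(\phi u^\delta)^2<C_3$. Recalling that $k\delta=p$, we get
$$\gamma\le u_t=\eps a\,g(u)\le2\eps\phi^ku^p=2\eps(\phi u^\delta)^k\le2\eps C_3^{k/2},$$
contrary to \eqref{eps}. This proves the claim and the theorem. \qed

\section{Proof of Theorem~\ref{th1}}\label{s4}

We need two classical facts. The first provides the set $D$; compare \cite[Lemma~4.1]{GS16}.

\begin{lem}\label{top}
If \eqref{geom} holds, then $x_0$ lies in an open set $D\subset\subset\Omega$ with $V>0$ on $\partial D$.
\end{lem}

\begin{proof}
In a compact Hausdorff space, the component of a point is the intersection of all the open and closed sets containing it \cite[Theorem~6.1.23]{E89}. Apply this to $x_0\in\mathcal V_0$. By \eqref{geom} and compactness, some finite intersection $Z$ of such sets misses $\partial\Omega$. Then $Z$ and $(\mathcal V_0\setminus Z)\cup\partial\Omega$ are disjoint compact sets, at distance $2\rho>0$ say. Take $D=\{x:\operatorname{dist}(x,Z)<\rho\}$.
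\end{proof}

The second is the Keller--Osserman estimate \cite{K57,O57}. We include the usual barrier proof.

\begin{lem}\label{KO}
Let $c,r,s_1>0$ and $B=B(x_0,r)$. Suppose that $v\in C(\overline B)$ is of class $C^2$ and satisfies $\Delta v\ge cv^p$ in the open set $\{x\in B:v(x)>s_1\}$. Then $v\le L$ in $B(x_0,r/2)$, where $L$ depends only on $n,p,c,r,s_1$.
\end{lem}

\begin{proof}
Let $\beta=2/(p-1)$, $d(x)=r^2-|x-x_0|^2$ and $W=Md^{-\beta}$. Since $\beta+2=\beta p$,
$$\Delta W=M\bigl(4\beta(\beta+1)|x-x_0|^2+2n\beta d\bigr)d^{-\beta-2}\le C(n,p)\,r^2M^{1-p}W^p.$$
Fix $M=M(n,p,c,r,s_1)$ so large that $W\ge s_1$ and $\Delta W\le cW^p$ in $B$. The function $v-W$ tends to $-\infty$ at $\partial B$. At a positive maximum we would have $0\ge\Delta(v-W)\ge c(v^p-W^p)>0$. Hence $v\le W$ in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $u_t\equiv0$ there is nothing to prove. Otherwise, by Lemma~\ref{top} and Theorem~\ref{th2}, inequality \eqref{main} holds with some open set $D$ containing $x_0$. Since $V(x_0)=0$, there is a ball $B=B(x_0,r)\subset\subset D$ in which $V\le\eta/2$. Thus
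$$\Delta u=u_t-Vf(u)\ge\frac\eta2f(u)\quad\text{in }[t_1,T)\times B.$$
Choose $s_1>0$ such that $f(s)\ge s^p/2$ for $s>s_1$. For each $t\in[t_1,T)$, Lemma~\ref{KO} applies to $u(t,\cdot)$ with $c=\eta/4$. It gives $u(t,\cdot)\le L$ in $B(x_0,r/2)$, with $L$ independent of $t$.
\end{proof}

\section{Zeros of the potential connected to the boundary}\label{s5}

It is asked in \cite{GS16} what happens when \eqref{geom} fails. In the absence of boundary conditions, this hypothesis cannot simply be deleted. For $V\equiv0$, the function
$$u=(T-t)^{-n/2}\exp\Bigl(\frac{|x|^2}{4(T-t)}\Bigr)$$
solves \eqref{eq}, increases in time and blows up everywhere. For the Dirichlet problem, on the other hand, \eqref{geom} is unnecessary. The next result extends that of \cite{GSh11} by allowing $f(0)>0$.

\begin{pro}\label{dir}
Assume \eqref{hOmega}--\eqref{hV}, with $\partial\Omega$ smooth. Let $u\in C^{1,2}((0,T)\times\overline\Omega)$ be a nonnegative solution of \eqref{eq} with $u_t\ge0$ and with $u=0$ on $(0,T)\times\partial\Omega$. Then no point of $\mathcal V_0$, in $\Omega$ or on $\partial\Omega$, is a blowup point.
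\end{pro}

\begin{proof}
We may suppose that $u_t\not\equiv0$. Let $t_1$ and $\mu$ be as in the proof of Lemma~\ref{pos}. We use a different perturbation of $f$. Since
$$\int_0^s\sigma f''(\sigma)\,d\sigma=sf'(s)-f(s)+f(0)\to\infty\quad\text{as }s\to\infty,$$
there is a continuous, compactly supported function $\theta:[0,\infty)\to[0,1]$ such that $\int_0^\infty\sigma\theta(\sigma)f''(\sigma)\,d\sigma=f(0)$. Put
$$G(s)=f(s)-\int_s^\infty(\sigma-s)\theta(\sigma)f''(\sigma)\,d\sigma.$$
Then $G(0)=0$, $G''=(1-\theta)f''\ge0$, and $G(s)=f(s)$ for large $s$. In particular $V(f'G-fG')\ge-A$ for some constant $A>0$. The function $J=u_t-\eps G(u)$ vanishes on $\partial\Omega$ and satisfies
$$J_t-\Delta J-Vf'(u)J=\eps V(f'G-fG')+\eps G''|\nabla u|^2\ge-\eps A.$$

Let $(\lambda,\psi)$ be the first Dirichlet eigenpair of $-\Delta$ in $\Omega$, with $\psi>0$. Let $z\ge0$ solve $-\Delta z=1$ in $\Omega$ with $z=0$ on $\partial\Omega$. By Hopf's lemma, there are $b,C>0$ such that $u_t(t_1,\cdot)\ge2b\psi$ and $z+|G(u(t_1,\cdot))|\le C\psi$. Hence, for small $\eps>0$, the function
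$$H=be^{-(\lambda+\mu)t}\psi-\eps Az$$
is nonnegative in $[t_1,T)\times\Omega$ and satisfies $H(t_1,\cdot)\le J(t_1,\cdot)$. It vanishes on $\partial\Omega$, and
$$H_t-\Delta H\le-\mu H-\eps A\le Vf'(u)H-\eps A.$$
The maximum principle, applied on $[t_1,T']$ for each $T'<T$, gives $J\ge H\ge0$.

Consequently there is $s_1>0$ such that $u_t\ge\eps f(u)\ge\eps u^p/2$ wherever $t\ge t_1$ and $u>s_1$. Given $x_0\in\mathcal V_0$, choose $r>0$ with $V\le\eps/2$ in $\Omega\cap B(x_0,r)$, and extend $u$ by zero outside $\Omega$. Then $\Delta u\ge\eps u^p/4$ at the points of $[t_1,T)\times B(x_0,r)$ where $u>s_1$. By Lemma~\ref{KO}, $u$ is bounded in $[t_1,T)\times B(x_0,r/2)$.
\end{proof}

\end{document}
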